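\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\SG{{\mathfrak S}}
\def\Z{{\mathbb Z}}
\def\Prob{{\mathbb P}}
\def\E{{\mathbb E}}
\def\std{{\rm std}}

\title[Descent patterns and local selection rules]%
{Descent patterns and the density\\ of local selection rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A local rule selects one position in each window of $w$ consecutive letters
of a word. For independent random letters, Schleimer, Wilkerson and Aiken
conjectured that it must select a proportion at least $2/(w+1)$ of the
positions. Using descents in the window, we disprove this for every $w\ge3$.
The optimal proportion is asymptotic to $\kappa/w$, where $3/2<\kappa<2$.
The same constant is obtained for permutation patterns and for all finite
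alphabets with at least two letters.
\end{abstract}

\maketitle

\section{Introduction and Background}

For a word $u$ with distinct real letters, let $\std(u)$ be the permutation
whose entries are in the same relative order. Novelli, Reutenauer and
Thibon~\cite{NRT} generalize the descents of a word by moving a window of
width $w$ along it and recording the successive standardized factors.
The resulting sequence is the \emph{$w$-descent pattern}.
For example, the $3$-descent pattern of $4175263$ is
\begin{equation}
\label{ex-pattern}
(213,\ 132,\ 321,\ 213,\ 132).
\end{equation}

This pattern can be used to sample the word. If each window selects the
position of its smallest letter, the five windows of~(\ref{ex-pattern})
select only the positions $2$ and $5$. This procedure is known as
\emph{winnowing} in document fingerprinting~\cite{SWA}, and as the method of
\emph{minimizers} in sequence analysis~\cite{RHHMY}.

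More generally, a \emph{local rule} of width $w$ is a measurable map
$f:[0,1]^w\to\{1,\dots,w\}$. Given a word $(x_i)_{i\in\Z}$, the window
$W_t=\{t+1,\dots,t+w\}$ selects the position
\begin{equation}
s_t=t+f(x_{t+1},\dots,x_{t+w}).
\end{equation}
The \emph{density} $\rho(f)$ is the probability that a given position is
selected by at least one window, when the letters are independent and uniform
in $[0,1]$. We write $\rho_w$ for the infimum of the densities of all rules
of width $w$. Schleimer, Wilkerson and Aiken~\cite{SWA} proved that
\begin{equation}
\label{swa}
\frac{3/2}{w+1}\le\rho_w\le\frac{2}{w+1},
\end{equation}
where the upper bound is the density of winnowing. They conjectured that no
local rule does better than winnowing.

Much of the later work concerns a variant, in which the objects to be sampled
are the overlapping factors of length $k$ of a random text over a finite
alphabet. These factors are not independent, and Mar\c{c}ais et
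al.~\cite{MPBOSK} showed that one can then go below $2/(w+1)$. Their rules are
\emph{forward}, which means that $s_t\le s_{t+1}$ for all $t$. Kille et
al.~\cite{KGMLT} proved a lower bound for forward rules which is at least
$2/(w+k)$. Independent letters correspond to $k=1$, so that the original
conjecture holds for forward rules. Integer programming has produced small
binary instances in which a local rule beats all forward
ones~\cite{MDK,KGMLT}. As far as we know, no rule was known to go below
$2/(w+k)$, and neither of the constants in~(\ref{swa}) had been improved for
large $w$.

This leaves two questions. Does the forward bound hold for all local rules?
Is one of the two bounds in~(\ref{swa}) asymptotically exact?

We shall prove that both answers are negative. By giving priority to certain
descents of the window over single letters, we obtain
\begin{equation}
\rho_w<\frac{2-10^{-14}}{w+1}\qquad\text{for all } w\ge3.
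\end{equation}
We then prove that $w\rho_w$ tends to a limit $\kappa$ with $3/2<\kappa<2$,
and that this limit is attained asymptotically by rules which read only the
$w$-descent pattern. Both improvements on~(\ref{swa}) are very small
numerically, and we do not determine $\kappa$.

\section{Selection rules and descents}

Throughout the paper, $n=w+1$. Equal letters occur with probability zero, and
our rules may be defined arbitrarily on windows that contain them.

\subsection{Counting on periodic words}

Consider a word of period $n$, and regard its positions as elements of
$\Z/n\Z$. The window $W_t$ contains all positions except $t$, which we call its
\emph{hole}. Let $C_f$ be the number of \emph{changes}, that is, of indices
$t\in\Z/n\Z$ such that $s_t\ne s_{t+1}$.
The following proposition is the argument of~\cite{KGMLT}, adapted to our
setting.

\begin{proposition}
\label{prop-cycle}
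One always has $C_f\ge2$. If the $n$ letters of a period are independent and
uniform, then
\begin{equation}
n\rho(f)\le\E\,C_f,
\end{equation}
with equality if $f$ is forward.
\end{proposition}

\begin{proof}
Since $s_t\ne t$ for all $t\in\Z/n\Z$, the cyclic sequence $(s_t)$ is not
constant. Hence it changes at least twice.

In a word of independent letters, assign each selected position to the first
window which selects it. By stationarity,
\[
\rho(f)=\Prob(s_1\ne s_t\text{ for all }t\le0)\le\Prob(s_1\ne s_0),
\]
with equality if $f$ is forward. The last event involves only
$x_1,\dots,x_n$. Its probability is thus the same in the periodic word, where
it equals $\E\,C_f/n$.
\end{proof}

For example, under winnowing, all windows but one select the smallest letter
of the period. So $C_f=2$ and $\rho(f)=2/n$.

Our plan is to build a rule for which $\E\,C_f$ is very close to $2$, and to
modify it so that it sometimes returns to a position selected earlier.

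\subsection{A rule based on descents}

Let $w\ge3$, and set
\begin{equation}
\label{param}
\alpha=\frac14,\qquad \beta=\frac18,\qquad \delta=2^{-15},\qquad
\sigma=\alpha+\beta+\delta.
\end{equation}
Cut $[0,1]$, from left to right, into four intervals of lengths
$1-\sigma/n$, $\alpha/n$, $\beta/n$ and $\delta/n$. The letters in these
intervals are said to be of \emph{type} $0$, $1$, $2$ and $3$ respectively.

A \emph{drop} is a pair of positions $i<j$ such that $x_i$ has type $2$ or
$3$, $x_j$ has type $1$, and all letters between them have type $0$. In other
words, it is a descent of the word of types, once the zeros have been erased
and the types $2$ and $3$ identified. We call $i$ its \emph{head} and $[i,j]$
its \emph{span}. Distinct drops have disjoint spans.

The rule $f_0$ is defined as follows. If the window contains a drop, it
selects, among the heads of its drops, the one carrying the largest letter.
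Otherwise, it selects its largest letter.

For example, a window whose types are $120130$ selects its second position,
and a window whose types are $110230$ selects its fifth position.

\begin{proposition}
\label{prop-f0}
If the letters of a period are distinct, then $C_{f_0}=2$.
\end{proposition}

\begin{proof}
A window contains a given drop of the periodic word iff its hole lies outside
the span of this drop. Let $u$ be the position of the largest letter.

If there is no drop, all windows but $W_u$ select $u$.

If there are at least two drops per period, let $(i,j)$ be the one whose head
carries the largest letter. The windows whose hole lies outside $[i,j]$
select $i$. Each of the other windows contains all the other drops, so they
all select the same head.

Suppose that $(i,j)$ is the only drop. The windows whose hole lies outside
$[i,j]$ select $i$, and the others select their largest letter. The letter
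$x_u$ has type $2$ or $3$, so $u\notin(i,j]$. If $u\ne i$, all windows whose
hole lies in $[i,j]$ select $u$. If $u=i$, all windows but $W_i$ select $i$.

In each case, $s_t$ takes two values, on two complementary arcs.
\end{proof}

\subsection{Ambiguous windows}

A window $W_t$ is \emph{ambiguous} if it contains no drop and exactly two
letters of type $3$. Let $a<b$ be their positions, and let
\begin{equation}
\mu=\mu(a,b)=\frac{a+b+n}{2}
\end{equation}
be the midpoint of $b$ and $a+n$. Let $h$ be the position of the last letter
of type $1$ in $W_t$, or $h=t$ if there is no such letter.

The rule $f_1$ agrees with $f_0$ except on ambiguous windows, where it selects
\begin{equation}
\label{def-f1}
\left\{
\begin{array}{ll}
a & \text{if } h+n<\mu,\\
b & \text{if } h+n\ge\mu.
\end{array}
\right.
\end{equation}
For example, when $w=3$, the windows of types $033$, $330$ and $332$ select
their middle position, and those of type $133$ select their last position.

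\begin{proposition}
\label{prop-f1}
We have $n\rho(f_1)\le2+\delta^3$.
\end{proposition}

\begin{proof}
Consider a periodic word whose period has distinct letters, $r$ of which are
of type $3$. We claim that $C_{f_1}=2$ if $r\ne3$, and $C_{f_1}\le8$ if $r=3$.
Since $r=3$ has probability at most $\binom n3(\delta/n)^3\le\delta^3/6$, the
result will follow from Proposition~\ref{prop-cycle}.

If $r\le1$ or $r\ge4$, no window is ambiguous, and Proposition~\ref{prop-f0}
applies. If $r=3$, at most three windows per period are ambiguous. Modifying
the selection of one window creates at most two changes, so $C_{f_1}\le8$.

Let now $r=2$. If there are at least two drops per period, every window
contains one, and $f_1$ agrees with $f_0$. In the two remaining cases, we write
positions as integers.

Suppose that there is no drop. Then there is no letter of type $1$. Let $a<b$
be consecutive positions of type $3$. The window $W_{b-n}$ selects $a$, and
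$W_a$ selects $b$. The windows between these two are ambiguous, with $h=t$, so
they select first $a$ and then $b$. This gives exactly one change for each
pair of consecutive positions of type $3$, hence two changes per period.

Suppose finally that there is one drop $(i,j)$ per period. Apart from the
zeros, a period consists of a run of letters of types $2$ and $3$ ending at
$i$, followed by a run of letters of type $1$ starting at $j$ and ending at
some $j'$. Let $a<b$ be the positions of type $3$ in the first run, so that
\[
j-n\le j'-n<a<b\le i.
\]
The windows $W_t$ with $j-n<t<i$ select $i$, and there is at least one such
window. The windows with $i-n\le t\le j-n$ contain no drop. They are all
ambiguous, except for $W_{i-n}$ when $b=i$, which selects $a$.

All these ambiguous windows have $h=j'-n$. Indeed, $j'-n$ is their last
position of type $1$, unless $t=j-n=j'-n$, in which case they have no letter of
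type $1$ and $h=t$. They therefore select the same position $u\in\{a,b\}$.
As $t$ runs from $i-n$ to $i-1$, the sequence $s_t$ is
\[
u,\dots,u,\,i,\dots,i\quad\text{if } b<i,
\qquad\text{and}\qquad
a,\,u,\dots,u,\,b,\dots,b\quad\text{if } b=i.
\]
In both cases, there are two changes per period.
\end{proof}

\subsection{A rule which moves backward}

A window $W_t$ is \emph{exceptional} if it contains exactly three letters of
nonzero type, these have types $3,3,2$ and positions $a<b<c$, and
\begin{equation}
c<\mu(a,b)\le t+n.
\end{equation}
Such a window is ambiguous, with $h=t$, so $f_1$ selects $b$.
The rule $f_2$ selects $a$ on exceptional windows, and agrees with $f_1$ on
all other windows.

For example, when $w=3$, the exceptional windows are those of type $332$.
The table below lists the positions selected by the successive windows of
three short words, given by their types.
\begin{equation}
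\begin{array}{c|c|c}
\text{types} & f_1 & f_2\\ \hline
03321 & 2,3,4 & 2,2,4\\
21332 & 1,4,4 & 1,4,3\\
013320 & 3,4,4,4 & 3,4,3,4
\end{array}
\end{equation}
The first line shows a position which is saved, and the second one a position
which is added. The third one shows that $f_2$ can move backward at no cost.
The main point is that a saving needs four letters of nonzero type, whereas an
addition needs five, or else three letters of the rare type~$3$.

To make this precise, say that $(a,b,c,d)$ is \emph{admissible} if
\begin{equation}
a<b<c<\mu(a,b)\le d<a+n.
\end{equation}
Let $K$ be the number of admissible quadruples with a given value of $a$. By
translation, this is also their number with a given value of $b$. If there are
$L$ integers strictly between $b$ and $a+n$, then $\lfloor L/2\rfloor$ of them
are smaller than $\mu$. Hence, since $n\ge4$,
\begin{equation}
\label{eq-K}
K=\sum_{L=0}^{n-2}\Big\lfloor\frac L2\Big\rfloor\Big\lceil\frac L2\Big\rceil
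\ge\sum_{L=0}^{n-2}\frac{L(L-1)}4
=\frac{(n-1)(n-2)(n-3)}{12}\ge\frac{n^3}{128}.
\end{equation}

\begin{proposition}
\label{prop-gain}
The probability that a given position is selected by $f_1$ and not by $f_2$ is
at least
\begin{equation}
\frac{K}{n^4}\,\alpha\beta\delta^2(1-\sigma)^2.
\end{equation}
\end{proposition}

\begin{proof}
Call this position $b$, and let $(a,b,c,d)$ be admissible. Consider the event
that $x_a,x_b,x_c,x_d$ have types $3,3,2,1$, and that the other $2n-5$ letters
with positions in $(b-n,b+n)$ have type $0$. These $K$ events are disjoint.
Since $(1-\sigma/n)^n\ge1-\sigma$, each of them has probability at least
$\alpha\beta\delta^2(1-\sigma)^2/n^4$.

Assume that one of them occurs. The windows containing $b$ are the $W_t$ with
$b-n<t<b$, and they lie in $(b-n,b+n)$.

If $t>d-n$, the window contains the drop $(c,d)$ and no other, so both rules
select $c$. If $t\le d-n$, it contains $a$ and $b$ but not $d$, so it is
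ambiguous, with $h=t$. When $t+n<\mu$, both rules select $a$. When
$t+n\ge\mu$, the window contains $c$ and is exceptional, so $f_1$ selects $b$
and $f_2$ selects $a$.

Thus $f_2$ never selects $b$. The last case does occur, for $t=d-n$, so $f_1$
selects $b$.
\end{proof}

\begin{proposition}
\label{prop-loss}
The probability that a given position is selected by $f_2$ and not by $f_1$ is
at most
\begin{equation}
\frac{\beta\delta^3}{4n}+\frac{K}{n^4}\,\alpha\beta^2\delta^2.
\end{equation}
\end{proposition}

\begin{proof}
Call this position $a$. If the event occurs, there is an exceptional window
$W_t$ whose letters of nonzero type are at $a<b<c$, and no window selects $a$
under $f_1$.

Suppose first that some position in $(a-n,a)$ has type $3$. There are fewer
than $n$ choices for this position, and at most
$\sum_{L=0}^{n-2}\lfloor L/2\rfloor\le n^2/4$ choices for $(b,c)$. The four
prescribed types occur with probability $\beta\delta^3/n^4$. This gives the
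first term.

Otherwise, $a$ and $b$ are the only positions of type $3$ in $(a-n,t+w]$. The
window $W_{b-n}$ then contains $a$ as its only position of type $3$. Since it
does not select $a$ under $f_1$, it must contain a drop $(i,j)$. As $W_t$ has
no letter of type $1$, we have $b-n<i<j\le t<a$. In particular, $x_i$ has
type~$2$.

Let $e\le t$ be the last position of type $1$ before $W_t$, so that $e\ge j$.
The window $W_e$ lies in $(a-n,t+w]$, contains $a$ and $b$, and has no letter
of type $1$. It is therefore ambiguous, with $h=e$. Since it does not select
$a$ under $f_1$, we get $e+n\ge\mu$ from~(\ref{def-f1}). Moreover, $e+n<a+n$.
Hence $(a,b,c,e+n)$ is admissible.

We have found positions $i<e<a<b<c$ of types $2,1,3,3,2$. There are $K$
choices for $(b,c,e)$, and fewer than $n$ choices for $i\in(b-n,e)$. The five
prescribed types occur with probability $\alpha\beta^2\delta^2/n^5$. This
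gives the second term.
\end{proof}

Combining these estimates settles the conjecture for all widths.

\begin{theorem}
\label{thm-main}
We have $\rho_w=2/(w+1)$ if $w\le2$, and
\begin{equation}
\rho_w<\frac{2-10^{-14}}{w+1}\qquad\text{if } w\ge3.
\end{equation}
\end{theorem}

\begin{proof}
If $w\le2$, every rule is forward, and the first statement follows from
Proposition~\ref{prop-cycle} and the example of winnowing.

If $w\ge3$, Propositions~\ref{prop-f1}, \ref{prop-gain} and~\ref{prop-loss}
give
\begin{equation}
n\rho(f_2)\le2+\Big(1+\frac\beta4\Big)\delta^3
-\frac{K}{n^3}\,\alpha\beta\delta^2\big((1-\sigma)^2-\beta\big).
\end{equation}
With the values~(\ref{param}), we have $(1-\sigma)^2-\beta>1/4$.
By~(\ref{eq-K}), the subtracted term is thus at least
$2^{-7}\,2^{-5}\,2^{-2}\delta^2=2\delta^3$. So
\[
n\rho(f_2)\le2-\frac{31}{32}\,2^{-45}<2-10^{-14}.\qedhere
\]
\end{proof}

Rounding the letters up to multiples of $1/q$ modifies the choice of $f_2$ in a
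given window with a probability which tends to $0$ as $q\to\infty$. Hence, for
each $w\ge3$, the bound $2/(w+1)$ also fails over all sufficiently large finite
alphabets.

\section{The asymptotic density}

\subsection{Existence of the limit}

\begin{proposition}
\label{prop-limit}
The sequence $w\rho_w$ converges to $\kappa:=\sup_w w\rho_w$.
\end{proposition}

\begin{proof}
A rule may ignore the last letter of its window, so $\rho_w$ is nonincreasing.

Let $f$ be a rule of width $Lw$. Cut the word into blocks of $L$ letters. Since
$[0,1]^L$ and $[0,1]$ are isomorphic as probability spaces, these blocks can be
regarded as independent uniform letters. Let a window of $w$ blocks select the
block containing the position chosen by $f$. A block is selected only if one of
its $L$ positions is selected by $f$. Hence $\rho_w\le L\rho_{Lw}$.

Fix $w$, and let $L=\lceil v/w\rceil$. Then
$v\rho_v\ge v\rho_{Lw}\ge(v/L)\rho_w$, and the right-hand side tends to
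$w\rho_w$ as $v\to\infty$. So $\liminf_v v\rho_v\ge\kappa$.
\end{proof}

\subsection{A lower bound}

Let $w$ be odd, and write $n=2m$. A \emph{block} is now a word of $m$ letters.
Four blocks $y_1,y_2,y_3,y_4$, repeated periodically, form a word of period
$2n$, which we denote by $[y_1,y_2,y_3,y_4]$.

Each window contains a selected position, so two consecutive selected positions
are at distance at most $w$. Since $2n>2w$, there are at least three selected
positions per period. This accounts for the constant $3/2$ in~(\ref{swa}). To
improve it, we use Ramsey's theorem to make the rule depend on an order, a
device which is classical for local algorithms (see~\cite{NS}).

\begin{proposition}
\label{prop-ramsey}
There is an integer $N$, independent of $w$ and of the rule, with the following
property. For any blocks $z_1,\dots,z_N$, there are distinct indices $i,j,k,l$
such that $[z_i,z_j,z_k,z_l]$ has at least four selected positions per period.
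\end{proposition}

\begin{proof}
For $i\ne j$, let $(i,j)$ denote the window $z_iz_j$ deprived of its last
letter. It selects a position in one of its two blocks. Let
$\varphi(i,j)\in\{1,\dots,m\}$ be the rank of this position within its block.

Colour each pair $i<j$ by recording whether $(i,j)$ and $(j,i)$ select in their
first or in their second block. There are four colours. By Ramsey's theorem, a
large enough $N$ provides seven indices all of whose pairs have the same
colour. We rename them $1,\dots,7$.

If both windows of each pair select in their first block, or both in their
second block, then each block of $[z_1,z_2,z_3,z_4]$ contains a selected
position, and we are done. Otherwise, after reversing the numbering if
necessary, both $(i,j)$ and $(j,i)$ select in $z_i$ whenever $i<j$. Assume that
all the periodic words made of four of these seven blocks have only three
selected positions per period.

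Let $i\in\{2,3\}$, and let $j,l$ be distinct elements of $\{4,5,6\}$. In
$[z_i,z_j,z_7,z_l]$, the windows $(i,j)$, $(j,7)$, $(7,l)$ and $(l,i)$ select
in $z_i$, $z_j$, $z_l$ and $z_i$ respectively. The two positions in $z_i$ must
coincide, so $\varphi(i,j)=\varphi(l,i)$. In particular,
\begin{equation}
\label{eq-phi}
\varphi(i,4)=\varphi(5,i)=\varphi(i,6)=\varphi(4,i).
\end{equation}

In $[z_1,z_2,z_4,z_3]$, the three selected positions lie in $z_1$, $z_2$ and
$z_3$. The last two are selected by $(2,4)$ and $(4,3)$. They are consecutive,
and their distance is $2m+\varphi(4,3)-\varphi(2,4)$. This is at most $w=2m-1$,
so $\varphi(4,3)<\varphi(2,4)$. In the same way, $[z_1,z_3,z_4,z_2]$ gives
$\varphi(4,2)<\varphi(3,4)$. These two inequalities contradict~(\ref{eq-phi}).
\end{proof}

\begin{theorem}
\label{thm-kappa}
We have $3/2<\kappa<2$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm-main} and
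Proposition~\ref{prop-limit}.

For the lower bound, let $f$ be a rule of odd width $w$. Whether a position is
selected depends on $2w-1<2n$ consecutive letters. So the periodic word formed
by four independent random blocks has on average $2n\rho(f)$ selected positions
per period.

Apply Proposition~\ref{prop-ramsey} to $N$ independent random blocks. There are
at most $N^4$ quadruples of distinct indices, and the corresponding words all
have the same distribution. Each of them therefore has at least four selected
positions per period with probability at least $N^{-4}$. Hence
$2n\rho(f)\ge3+N^{-4}$, and $\kappa\ge(3+N^{-4})/2$.
\end{proof}

\subsection{Descent patterns and finite alphabets}

The rule $f_2$ compares the letters to fixed thresholds, whereas winnowing
reads only the $w$-descent pattern. Let $\rho_w^{\rm ord}$ be the least density
of a rule which depends only on the standardized window, that is, of a map
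$\SG_w\to\{1,\dots,w\}$.

Similarly, let $A$ be an alphabet with $q\ge2$ letters. A local rule for the
factors of length $k$ is a map $A^{w+k-1}\to\{1,\dots,w\}$. Let $\rho_w^{q,k}$
be the least density of such a rule on a uniform random text.

Neither restriction has any asymptotic cost. The reason is that the entries of
a generalized descent pattern, hashed through a random table, behave as
independent letters. For factors of a text, this use of a random table is
standard (see~\cite{ZKM}).

\begin{theorem}
\label{thm-transfer}
As $w\to\infty$, we have $w\rho_w^{\rm ord}\to\kappa$. For each $q\ge2$ and
each choice of $k=k(w)\ge1$ with $k=o(w)$, we also have
$w\rho_w^{q,k}\to\kappa$.
\end{theorem}

\begin{proof}
The letters of $A$ can be simulated by uniform real letters. Hence
$\rho_w^{\rm ord}\ge\rho_w$ and $\rho_w^{q,k}\ge\rho_{w+k-1}$. By
Proposition~\ref{prop-limit}, only the upper bounds remain to be proved.

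Set $\ell=\lceil\sqrt w\,\rceil$ and $v=w-\ell+1$. Choose a rule $f$ of width
$v$ with $\rho(f)\le\rho_v+w^{-2}$. Let
\[
\pi_i=\std(x_ix_{i+1}\cdots x_{i+\ell-1})
\]
be the entries of the $\ell$-descent pattern. For a map $H:\SG_\ell\to[0,1]$,
let $f_H$ be the rule in which $W_t$ selects
\[
t+f\big(H(\pi_{t+1}),\dots,H(\pi_{t+v})\big).
\]
This rule depends only on the standardization of $W_t$.

Choose the values of $H$ independently and uniformly. Whether $f_H$ selects the
position $0$ depends only on the $H(\pi_i)$ with $|i|<v$. Conditionally on any
word for which these $\pi_i$ are distinct, the $H(\pi_i)$ are independent and
uniform. Therefore
\begin{equation}
\label{eq-hash}
\E\,\rho(f_H)\le\rho(f)+2w^2\max_{g\ge1}\Prob(\pi_0=\pi_g).
\end{equation}

If $\pi_0=\pi_g$, then the following condition holds for each $j$ with
$0\le j\le\ell-2$:
\[
x_j>x_{j+1}\iff x_{j+g}>x_{j+g+1}.
\]
It has probability $1/3$ if $g=1$, and $1/2$ if $g\ge2$. It shares letters with
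at most eight of the other conditions. We can thus choose at least
$(\ell-1)/9$ conditions involving disjoint sets of letters, so that
$\Prob(\pi_0=\pi_g)\le2^{-(\ell-1)/9}$. By~(\ref{eq-hash}), some $H$ satisfies
$\rho(f_H)\le\rho_v+o(1/w)$. Since $v\sim w$, this proves the first statement.

For the second one, replace $\pi_i$ by the factor of length $\ell$ starting at
$i$. Two such factors, overlapping or not, are equal with probability
$q^{-\ell}$, and the same argument applies.
\end{proof}

By Proposition~\ref{prop-cycle}, applied with width $w+k-1$, a forward rule for
the factors of length $k$ has density at least $2/(w+k)$. This separates the
two classes of rules.

\begin{corollary}
Fix an alphabet with at least two letters, and let $k=o(w)$. For all
sufficiently large $w$, there is a local rule whose density is smaller than
that of every forward rule by a factor $1-\varepsilon$, where $\varepsilon>0$
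is an absolute constant. The same holds for rules which read only the
$w$-descent pattern.
\qed
\end{corollary}

\end{document}
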